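\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{{\epsilon}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of stable local large deviations for random walks
and deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the local large deviation theorems of Melbourne
and Terhesiu, both for i.i.d.\ random vectors attracted to an $\alpha$-stable
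law and, in operator form, for dynamical systems with a spectral gap.
A nonnegative trigonometric weight reduces the problem to separate estimates
for the two halves of the sum. Neither integration by parts nor spectral
perturbation theory is needed, and one argument handles every
$\alpha\in(0,2]$, including $\alpha=1$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Stable local large deviation estimates (stable LLD) bound the probability that
a heavy-tailed sum lands in a distant set of fixed size. For random walks they
are due to Caravenna and Doney~\cite{CD} and Berger~\cite{Berger,BergerMulti},
whose proofs rest on Fuk-Nagaev inequalities and local limit theorems.
Melbourne and Terhesiu~\cite{MT} found a Fourier-analytic proof for
$\alpha\in(0,1)\cup(1,2]$. It gives a multivariate result free of lattice or
aperiodicity conditions~\cite[Theorem~1.6]{MT} and an operator version for
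dynamical systems~\cite[Theorem~3.2]{MT}. Their scheme is also the basis of the
later estimates in~\cite{MPTLorentz} and~\cite[Appendix~B]{MPT}.

The purpose of this paper is to prove both theorems of~\cite{MT} more simply.
They are contained in Theorems~\ref{thm-iid} and~\ref{thm-op} below.
At no extra cost, we include $\alpha=1$ and relax the regularity required of
the transfer operators.

We first describe the i.i.d.\ setting. Fix $\alpha\in(0,2]$ and let $X$ be a
random vector in $\R^d$ with $\E|X|^2=\infty$. We assume that $X$ is
\emph{regularly varying}: as $t\to\infty$,
\[
\cP(|X|>t)\sim c_0\,t^{-\alpha}\ell(t),
\]
with $c_0>0$ and $\ell:[0,\infty)\to(0,\infty)$ continuous and slowly varying,
and the law of $X/|X|$ given $|X|>t$ converges weakly to a probability measure
$\sigma$ on the unit sphere. We also assume that $X$ is \emph{nondegenerate},
meaning that $\int|u\cdot z|^\alpha\,d\sigma(z)>0$ for $u\neq0$.

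Put $\tilde\ell=\ell$ if $\alpha<2$, and
$\tilde\ell(t)=1+\int_1^{1+t}\ell(u)u^{-1}\,du$ if $\alpha=2$.
Choose $a_n>0$ and $b_n\in\R^d$ so that
\begin{equation}\label{eq-an}
a_n^\alpha\sim n\tilde\ell(a_n),\qquad
b_n=\begin{cases}
0, & \alpha<1,\\
n\E(X1_{\{|X|\le a_n\}}), & \alpha=1,\\
n\E X, & \alpha>1.
\end{cases}
\end{equation}
In particular, $a_n\to\infty$. Let $S_n$ be the sum of $n$ independent copies
of $X$. The classical stable limit theorem~\cite{Rvaceva,MS} states that
\begin{equation}\label{eq-clt}
\frac{S_n-b_n}{a_n}\to_d Y,\qquad
|\E e^{iu\cdot Y}|=\exp\Big\{-c_1\int|u\cdot z|^\alpha\,d\sigma(z)\Big\},
\end{equation}
where $Y$ is $\alpha$-stable and $c_1>0$. By nondegeneracy,
$0<|\E e^{iu\cdot Y}|<1$ for $u\ne0$.

Write $\Pi_r(x)=x+(-r,r]^d$.

\begin{thm}\label{thm-iid}
Let $\alpha\in(0,2]$ and $r>0$. There exists $C>0$ such that
\[
\cP\big(S_n-b_n\in\Pi_r(x)\big)\le
C\frac{n}{a_n^d}\,\frac{\tilde\ell(|x|)}{1+|x|^\alpha}
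\quad\text{for all $n\ge1$, $x\in\R^d$.}
\]
\end{thm}

The case $d=1$ is~\cite[Theorem~1.1]{MT}, where $\alpha=1$ is quoted
from~\cite{Berger}.

\begin{rmk}
The bound is the product of a concentration term $a_n^{-d}$ and a tail term.
We obtain one factor from each half of the sum. For random walks, this idea is
already present in~\cite[Section~3]{CD} and~\cite[Section~6]{Berger}.
Our contribution is to carry it out in a way that survives without
independence. To record that one half is large, we use a weight $1-\cos(\cdot)$,
as in L\'evy's truncation inequality, in place of an indicator function.
Such a weight is a combination of three characters, so it can be expressed
through perturbed transfer operators. It is also nonnegative, so its
contribution can be estimated uniformly in the Fourier variable.
\end{rmk}

\begin{rmk}
In~\cite{MT}, both factors are extracted from the smoothness of a single
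Fourier integrand. The cases $\alpha<1$ and $\alpha>1$ are treated separately.
The second needs integration by parts and moduli of continuity for the
derivatives of the leading eigenvalue, the spectral projection and the powers
of the remainder. None of these steps occurs here.
We keep from~\cite{MT} the frequency $h=\pi x/|x|^2$ and the use of a majorant
with compactly supported Fourier transform, a classical
device~\cite{Esseen,Stone}. Apart from textbook facts, the proofs of
Theorems~\ref{thm-iid} and~\ref{thm-op} quote only~\eqref{eq-clt} and Potter's
bounds, both of which are also used in~\cite{MT}.
\end{rmk}

Section~\ref{sec-iid} introduces the weight and proves Theorem~\ref{thm-iid}.
Section~\ref{sec-dyn} proves the operator estimate, for which two more lemmas
are needed.

\paragraph{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ throughout the stated range, where
$C$ may depend on the law of $X$, the dynamical system and fixed parameters
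such as $r$ and $\eps$. We write $A\asymp B$ if $A\ll B\ll A$.
The closed ball of radius $\eps$ about $0\in\R^d$ is denoted $B_\eps$.

\section{Stable LLD in the i.i.d.\ setting}
\label{sec-iid}

Fix $r>0$. For $s\in\R^d$, let
\[
\Psi(s)=\E e^{is\cdot X},\qquad
\omega(s)=|s|^\alpha\tilde\ell(1/|s|),\qquad \omega(0)=0.
\]

\subsection{Technical lemmas}
\label{sec-iidtech}

Since $\tilde\ell$ is slowly varying, and positive and continuous on
$[0,\infty)$, Potter's bounds~\cite[Theorem~1.5.6(ii)]{BGT} give
$\tilde\ell(t')/\tilde\ell(t)\ll\max\{t'/t,t/t'\}^{\alpha/2}$ for all $t,t'>0$.
Together with~\eqref{eq-an}, this shows that for all $n\ge1$ and $s\in\R^d$,
\begin{equation}\label{eq-potter}
\min\{t^{\alpha/2},t^{3\alpha/2}\}\ll n\omega(s)\ll
\max\{t^{\alpha/2},t^{3\alpha/2}\},\qquad t=a_n|s|.
\end{equation}
The first lemma records two standard consequences.

\begin{lemma}\label{lem-psi}
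(i) $1-|\Psi(s)|\asymp\omega(s)$ for all sufficiently small $s$.

(ii) Fix $c>0$. Then $\int_{B_1}e^{-cm\omega(s)}\,ds\ll a_n^{-d}$ for $n\ge1$,
$m\ge\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
(i) Let $s\to0$ and put $n=\lceil1/\omega(s)\rceil$. Then $n\to\infty$ and
$n\omega(s)\to1$, so by~\eqref{eq-potter}, $a_ns$ stays in a compact subset of
$\R^d\setminus\{0\}$. The characteristic functions in~\eqref{eq-clt} converge
locally uniformly. Evaluating them at $a_ns$, we see that $|\Psi(s)|^n$
eventually stays in a compact subset of $(0,1)$. Hence
$1-|\Psi(s)|\sim-\log|\Psi(s)|\asymp1/n\sim\omega(s)$.

(ii) As $\omega$ is bounded on $B_1$, the integrand is
$O(e^{-cn\omega(s)/2})$. Now apply the lower bound in~\eqref{eq-potter} and
substitute $u=a_ns$.
\end{proof}

Let $\eps\in(0,1]$ be any number so small that, for $s\in B_\eps$,
Lemma~\ref{lem-psi}(i) applies, $\Re\Psi(s)\ge\frac12$, and
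$|s\cdot y|\le\pi/4$ for all $y\in\Pi_r(0)$. With $B=B_{\eps/2}$, set
\begin{equation}\label{eq-gamma}
\gamma(y)=\Big(\frac{2}{|B|}\int_B\cos(s\cdot y)\,ds\Big)^2
=\int_{B_\eps}g(s)e^{is\cdot y}\,ds,
\qquad g=\frac{4}{|B|^2}\,1_B*1_B.
\end{equation}
Then $g$ is bounded and $\gamma\ge1_{\Pi_r(0)}$ on $\R^d$.

Given $h\in B_\eps$, write $\Psi(h)=|\Psi(h)|e^{i\theta}$ with
$|\theta|<\pi/2$, and define the weights
\[
w_m(y)=1-\cos(h\cdot y-m\theta),\qquad m\ge0,\ y\in\R^d.
\]
The phase $m\theta$ takes care of the centring for every $\alpha$.
Both theorems rest on the following pointwise inequality.

\begin{lemma}\label{lem-split}
There exists $K>0$ with the following property. If $n\ge1$ and $|x|\ge Ka_n$,
then $h=\pi x/|x|^2$ lies in $B_\eps$, and
\[
1_{\Pi_r(x)}(y+y'-b_n)\le 2\big\{w_m(y)+w_k(y')\big\}\,\gamma(y+y'-b_n-x)
\]
for all $y,y'\in\R^d$ and all $m,k\ge0$ with $m+k=n$.
\end{lemma}

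\begin{proof}
We have $|a_nh|\le\pi/K$ and $\inf_na_n>0$, so $h\in B_\eps$ if $K$ is large.
The sequence $(S_n-b_n)/a_n$ is tight, so its characteristic functions are
equicontinuous at $0$. Increasing $K$, we get
$|e^{-ih\cdot b_n}\Psi(h)^n-1|\le\frac12$. Thus $h\cdot b_n-n\theta$ is within
$\pi/4$ of $2\pi\Z$.

The right-hand side of the claimed inequality is nonnegative, so we may assume
that $z=y+y'-b_n-x\in\Pi_r(0)$. Then $\gamma(z)\ge1$, and
\[
h\cdot(y+y')-n\theta=\pi+h\cdot z+(h\cdot b_n-n\theta)
\]
is within $\pi/2$ of an odd multiple of $\pi$. Hence
\[
1\le w_n(y+y')\le 2w_m(y)+2w_k(y'),
\]
where the last step follows by squaring
$|1-e^{i(a+b)}|\le|1-e^{ia}|+|1-e^{ib}|$.
\end{proof}

\subsection{Proof of the stable LLD}
\label{sec-iidproof}

Let $p_{n,x}$ denote the quantity to be estimated, and let $K$ and $h$ be as in
Lemma~\ref{lem-split}. It is enough to show that
\begin{equation}\label{eq-goal}
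p_{n,x}\ll a_n^{-d}\quad\text{for $|x|\le Ka_n$},\qquad
p_{n,x}\ll n\omega(h)\,a_n^{-d}\quad\text{for $|x|\ge Ka_n$}.
\end{equation}
Indeed, $\omega(\pi x/|x|^2)\asymp\tilde\ell(|x|)/(1+|x|^\alpha)$ for
$|x|\ge1$, which deals with the second range. In the first range,
$1\ll n\tilde\ell(|x|)/(1+|x|^\alpha)$. This follows from~\eqref{eq-potter} when
$|x|\ge1$, and from positivity and continuity of $\tilde\ell$ when $|x|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm-iid}]
Here $p_{n,x}=\cP(S_n-b_n\in\Pi_r(x))$. By Lemma~\ref{lem-psi}(i),
$|\Psi|\le e^{-c\omega}$ on $B_\eps$ for some $c>0$. So
by~\eqref{eq-gamma} and Lemma~\ref{lem-psi}(ii),
\[
p_{n,x}\le\E\gamma(S_n-b_n-x)\ll\int_{B_\eps}|\Psi(s)|^n\,ds\ll a_n^{-d}.
\]
Now let $|x|\ge Ka_n$. Since $w_j\ge0$, we have for all $s$ and all $j\le n$
that
\[
\big|\E\big(w_j(S_j)e^{is\cdot S_j}\big)\big|\le\E w_j(S_j)
=1-|\Psi(h)|^j\le j(1-|\Psi(h)|)\ll n\omega(h).
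\]
Apply Lemma~\ref{lem-split} with $m=\lfloor n/2\rfloor$, $y=S_m$,
$y'=S_n-S_m$, and take expectations. By~\eqref{eq-gamma}, independence and
Lemma~\ref{lem-psi}(ii),
\[
p_{n,x}\ll n\omega(h)\int_{B_\eps}\big(|\Psi(s)|^k+|\Psi(s)|^m\big)\,ds
\ll n\omega(h)\,a_n^{-d}.\qedhere
\]
\end{proof}

\section{Stable LLD in the dynamical setting}
\label{sec-dyn}

We now run the same argument with operators in place of characteristic
functions. The result is stated in Subsection~\ref{sec-setup} and proved in
Subsections~\ref{sec-tech} and~\ref{sec-opproof}. Subsection~\ref{sec-GM},
which is not needed for the proof, gives examples that include $\alpha=1$.

\subsection{Set up and statement}
\label{sec-setup}

Let $f$ be a measure-preserving map of a probability space $(\Lambda,\mu)$, and
write $\mu(\phi)=\int\phi\,d\mu$. For measurable $v:\Lambda\to\R^d$, put
$v_n=\sum_{j=0}^{n-1}v\circ f^j$. The transfer operator $R$ on $L^1$ is
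determined by $\mu(\psi\,R\phi)=\mu(\phi\;\psi\circ f)$ for
$\psi\in L^\infty$. It is positive, preserves integrals, fixes constants, and
satisfies
\begin{equation}\label{eq-transfer}
R^m(\phi\;\psi\circ f^m)=\psi\,R^m\phi.
\end{equation}
Set $R(s)\phi=R(e^{is\cdot v}\phi)$, so that
$R(s)^n\phi=R^n(e^{is\cdot v_n}\phi)$.

Let $\cB\subset L^\infty$ be a complex Banach space that contains the constants
and whose norm satisfies $|\phi|_\infty\le\|\phi\|$. Our hypotheses are as
follows.

\begin{itemize}
\item[(H1)] The random vector $X=v$ on $(\Lambda,\mu)$ satisfies the
assumptions of Section~\ref{sec-intro}. We define $\tilde\ell$, $a_n$, $b_n$,
$\Psi$, $\omega$ accordingly.
\item[(H2$'$)] For $s$ in a neighbourhood of $0$, the operator $R(s)$ is
bounded on $\cB$. Uniformly for $s$ near $0$, as $h\to0$,
\begin{gather*}
\|R(s+h)-R(s)\|^2=o(\omega(h)),\\
\|R(s+h)-2R(s)+R(s-h)\|=O(\omega(h)).
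\end{gather*}
\item[(H3)] $R$ has a spectral gap on $\cB$: its spectrum consists of the
algebraically simple eigenvalue $1$ and a compact subset of the open unit disk.
\end{itemize}

\begin{rmk}\label{rmk-H2}
Conditions (H1) and (H3) are those of~\cite{MT}, and (H2$'$) follows from
condition (H2) there. For $\alpha<1$, (H2) requires that $R(s)$ is bounded and
$\|R(s+h)-R(s)\|\ll\omega(h)$ for small $s,h$, and (H2$'$) is immediate.
For $\alpha>1$, it requires that $R(s)$ and its partial derivatives are bounded,
with
\[
\|R(s+h)-R(s)\|\ll|h|,\qquad
\|\partial_jR(s+h)-\partial_jR(s)\|\ll\omega(h)/|h|.
\]
The first part of (H2$'$) holds because $|h|^2=o(\omega(h))$. (When $\alpha=2$,
the assumption $\mu(|v|^2)=\infty$ gives $\tilde\ell(t)\to\infty$.)
The second part holds because the second difference equals
$\sum_jh_j\int_0^1\{\partial_jR(s+th)-\partial_jR(s+th-h)\}\,dt$.
Thus the next two results contain~\cite[Theorem~3.2 and Corollary~3.3]{MT}.
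\end{rmk}

\begin{thm}\label{thm-op}
Let $\alpha\in(0,2]$ and $r>0$, and assume (H1), (H2$'$), (H3).
There exists $C>0$ such that
\[
\big|R^n1_{\{v_n-b_n\in\Pi_r(x)\}}\big|_\infty\le
C\frac{n}{a_n^d}\,\frac{\tilde\ell(|x|)}{1+|x|^\alpha}
\quad\text{for all $n\ge1$, $x\in\R^d$.}
\]
\end{thm}

\begin{cor}\label{cor-op}
With the same hypotheses and the same $C$, for all $\phi\in L^\infty$,
$\psi\in L^1$, $n\ge1$ and $x\in\R^d$,
\[
\Big|\int_{\{v_n-b_n\in\Pi_r(x)\}}\phi\;\psi\circ f^n\,d\mu\Big|\le
C|\phi|_\infty|\psi|_1\,\frac{n}{a_n^d}\,\frac{\tilde\ell(|x|)}{1+|x|^\alpha}.
\]
\end{cor}

\begin{proof}
The left-hand side is at most
$|\phi|_\infty\,\mu(|\psi|\,R^n1_{\{v_n-b_n\in\Pi_r(x)\}})$.
\end{proof}

\subsection{Technical lemmas}
\label{sec-tech}

Since $R$ preserves integrals, its spectral projection onto the constants is
$\phi\mapsto\mu(\phi)$. By (H3), there exists $\rho\in(0,1)$ such that
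\[
[\phi]=\sup_{j\ge0}\rho^{-j}\|R^j(\phi-\mu(\phi))\|
\]
is a bounded seminorm on $\cB$. It satisfies
\[
\|\phi-\mu(\phi)\|\le[\phi],\qquad [R\phi]\le\rho[\phi],\qquad
\|\phi\|\asymp|\mu(\phi)|+[\phi].
\]
Fix $\delta\in(\rho,1)$. Let $\eta(s)=C_0\|R(s)-R\|$, where $C_0\ge1$ is so
large that $[(R(s)-R)\phi]\le\eta(s)(|\mu(\phi)|+[\phi])$. By (H2$'$),
$\eta(s)^2=o(\omega(s))$. For small $s$ and all $\phi\in\cB$,
\begin{align}
|\mu(R(s)\phi)-\Psi(s)\mu(\phi)|&\le\eta(s)[\phi],\label{eq-mean}\\
[R(s)\phi]&\le\eta(s)|\mu(\phi)|+\delta[\phi].\label{eq-LY}
\end{align}
Indeed, the left-hand side of~\eqref{eq-mean} equals
$|\mu((R(s)-R)(\phi-\mu(\phi)))|$, while the Lasota-Yorke
inequality~\eqref{eq-LY} holds as soon as $\rho+\eta(s)\le\delta$.

These two inequalities are all that we need from the spectral gap.
Estimates like those in the next lemma are usually obtained by Nagaev's
spectral method~\cite{Nagaev,AD}; we derive them directly.

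\begin{lemma}\label{lem-powers}
There exists $c>0$ such that for all small $s$ and all $n\ge0$,
\[
\text{(i)}\ \ \|R(s)^n\|\ll e^{-cn\omega(s)},\qquad
\text{(ii)}\ \ |\mu(e^{is\cdot v_n})-\Psi(s)^n|\ll n\omega(s).
\]
\end{lemma}

\begin{proof}
We suppress $s$ from $\Psi$, $\eta$ and $\omega$.

(i) By~\eqref{eq-mean} and~\eqref{eq-LY}, we have componentwise
\[
\begin{pmatrix}|\mu(R(s)^n\phi)|\\ {[R(s)^n\phi]}\end{pmatrix}
\le M^n\begin{pmatrix}|\mu(\phi)|\\ {[\phi]}\end{pmatrix},
\qquad M=\begin{pmatrix}|\Psi|&\eta\\ \eta&\delta\end{pmatrix}.
\]
The matrix $M$ is symmetric with nonnegative entries, so its Euclidean operator
norm is its larger eigenvalue $\lambda$. This satisfies $\lambda\ge|\Psi|$ and
$(\lambda-|\Psi|)(\lambda-\delta)=\eta^2$. Since $|\Psi|\to1>\delta$ as
$s\to0$, it follows that $\lambda=|\Psi|+O(\eta^2)=|\Psi|+o(\omega)$.
By Lemma~\ref{lem-psi}(i), $\lambda\le1-c\omega$ for some $c>0$ and all small
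$s$.

(ii) Let $\phi_j=R(s)^j1$. Then $\mu(\phi_j)=\mu(e^{is\cdot v_j})$ has modulus
at most $1$, and $[\phi_0]=0$. By~\eqref{eq-LY} and induction,
$[\phi_j]\le\eta/(1-\delta)$. Hence~\eqref{eq-mean} gives
$|\mu(\phi_{j+1})-\Psi\mu(\phi_j)|\ll\eta^2\ll\omega$.
As $|\Psi|\le1$, the result follows by summing these errors over $j<n$.
\end{proof}

Choose $\eps$ in Subsection~\ref{sec-iidtech} so small that all the estimates
above, and the bounds $O(\omega(h))$ given by (H2$'$), hold for
$s,h\in B_{2\eps}$. For $s,h\in B_\eps$, define
\[
W_m(s)\phi=R^m\big(w_m(v_m)\,e^{is\cdot v_m}\phi\big),\qquad m\ge0,
\]
where $w_m$ is the weight associated with $h$.

\begin{lemma}\label{lem-W}
$\|W_m(s)\|\ll m\,\omega(h)$ for all $s,h\in B_\eps$, $m\ge0$.
\end{lemma}

\begin{proof}
Write $W_m=W_m(s)$ and $\omega=\omega(h)$, and let $\|\phi\|\le1$.
We estimate $\mu(W_m\phi)$ and then $[W_m\phi]$.
Since $w_m\ge0$, Lemmas~\ref{lem-powers}(ii) and~\ref{lem-psi}(i) give
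\begin{equation}\label{eq-Wmean}
\begin{split}
|\mu(W_m\phi)|\le\mu(w_m(v_m))
&=1-\Re\big(e^{-im\theta}\mu(e^{ih\cdot v_m})\big)\\
&=1-|\Psi(h)|^m+O(m\omega)\ll m\omega.
\end{split}
\end{equation}

Put $A=R(s)$ and $A_\pm=e^{\mp i\theta}R(s\pm h)$. Expanding the cosine in
$w_m$ gives $W_m=A^m-\frac12(A_+^m+A_-^m)$, and therefore
\begin{equation}\label{eq-rec}
W_{m+1}-AW_m=\tfrac12(A-A_+)(A_+^m-A_-^m)+W_1A_-^m.
\end{equation}
Now $|\theta|\ll|\Psi(h)-1|=|\mu((R(h)-R)1)|\ll\omega^{1/2}$, and
\[
2W_1=2R(s)-\cos\theta\,\{R(s+h)+R(s-h)\}+i\sin\theta\,\{R(s+h)-R(s-h)\}.
\]
Hence (H2$'$) gives $\|A_\pm-A\|\ll\omega^{1/2}$ and $\|W_1\|\ll\omega$.
The powers of $A_\pm$ are uniformly bounded by Lemma~\ref{lem-powers}(i), so
$\|A_+^m-A_-^m\|\ll m\omega^{1/2}$ by telescoping. Thus the right-hand side
of~\eqref{eq-rec} has norm $O((m+1)\omega)$.
Applying~\eqref{eq-LY} to $W_m\phi$ and using~\eqref{eq-Wmean}, we obtain
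\[
[W_{m+1}\phi]\le\delta[W_m\phi]+C(m+1)\omega.
\]
Since $W_0=0$, induction gives $[W_m\phi]\le C(1-\delta)^{-1}m\omega$.
\end{proof}

\subsection{Proof of the operator stable LLD}
\label{sec-opproof}

\begin{proof}[Proof of Theorem~\ref{thm-op}]
Let $E=\{v_n-b_n\in\Pi_r(x)\}$. We verify~\eqref{eq-goal} for
$p_{n,x}=|R^n1_E|_\infty$. Apply the positive operator $R^n$ to the inequality
$1_E\le\gamma(v_n-b_n-x)$. By~\eqref{eq-gamma} and
Lemmas~\ref{lem-powers}(i) and~\ref{lem-psi}(ii),
\[
p_{n,x}\ll\int_{B_\eps}\|R(s)^n1\|\,ds\ll a_n^{-d}.
\]

Now let $|x|\ge Ka_n$. Use Lemma~\ref{lem-split} with $m=\lfloor n/2\rfloor$,
$k=n-m$, $y=v_m$ and $y'=v_k\circ f^m$, and again apply $R^n$.
By~\eqref{eq-gamma} and~\eqref{eq-transfer},
\[
0\le R^n1_E\le2\int_{B_\eps}g(s)e^{-is\cdot(x+b_n)}
\big\{R(s)^kW_m(s)1+W_k(s)R(s)^m1\big\}\,ds.
\]
Since $m\le k\le n$, Lemmas~\ref{lem-W},~\ref{lem-powers}(i)
and~\ref{lem-psi}(ii) yield
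\[
p_{n,x}\ll n\omega(h)\int_{B_\eps}e^{-cm\omega(s)}\,ds
\ll n\omega(h)\,a_n^{-d}.\qedhere
\]
\end{proof}

\subsection{Gibbs-Markov maps}
\label{sec-GM}

By Remark~\ref{rmk-H2}, Theorem~\ref{thm-op} applies to the Gibbs-Markov and
AFU examples of~\cite{MT}, in which $\alpha\ne1$. For Gibbs-Markov maps, we now
check (H2$'$) directly for all $\alpha$.

Let $\{I\}$ be a countable partition of $\Lambda$ that separates the orbits of
$f$. Fix $\tau\in(0,1)$ and let the distance between two points be $\tau^n$,
where $n\ge0$ is the first time at which their orbits lie in different partition
elements. Write $D_I\phi$ for the Lipschitz constant of $\phi|_I$.
The map $f$ is \emph{Gibbs-Markov} if it sends each $I$ bijectively onto a union
of partition elements, $\inf_I\mu(fI)>0$, and
$\sup_ID_I\log\frac{d\mu}{d\mu\circ f}<\infty$.
Let $\cB$ be the space with norm $\|\phi\|=|\phi|_\infty+\sup_ID_I\phi$.
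We use two standard facts (see~\cite{AD}): condition (H3) holds when $f$ is
mixing, and
\begin{equation}\label{eq-GM}
\|R\psi\|\ll\sum_I\mu(I)\big(\sup\nolimits_I|\psi|+D_I\psi\big).
\end{equation}

\begin{prop}\label{prop-GM}
Let $f$ be a mixing Gibbs-Markov map. Suppose that $v$ satisfies (H1) with
$\alpha\in(0,2]$ and that $\sup_ID_Iv<\infty$. Then (H2$'$) holds, so
Theorem~\ref{thm-op} applies.
\end{prop}

\begin{proof}
For $j=1,2$, the $j$th difference in (H2$'$) has the form
$\phi\mapsto R(G(v)\phi)$, where $G(y)=e^{is'\cdot y}(e^{ih\cdot y}-1)^j$ and
$|s'|,|h|\le1$. We have
\[
|G(y)|+|\nabla G(y)|\ll q(y)^j,\qquad q(y)=\min\{1,|h|(1+|y|)\}.
\]
The sets $v(I)$ have uniformly bounded diameter, so $q$ varies by a bounded
factor on the convex hull of each of them. By~\eqref{eq-GM}, the $j$th
difference has norm $O(\mu(q(v)^j))$.

Take $p=1$ if $\alpha>1$ and $p=3\alpha/4$ otherwise. Then
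$\mu(q(v))\le|h|^p\mu((1+|v|)^p)\ll|h|^p$, and $|h|^{2p}=o(\omega(h))$. Also,
\[
\mu(q(v)^2)=2|h|^2\int_0^{1/|h|}t\,\mu(1+|v|>t)\,dt\ll\omega(h).
\]
The last bound follows from the definition of $\tilde\ell$ if $\alpha=2$, and
from Karamata's theorem
$\int_1^Tt^{1-\alpha}\ell(t)\,dt\sim(2-\alpha)^{-1}T^{2-\alpha}\ell(T)$
\cite[Proposition~1.5.8]{BGT} if $\alpha<2$.
\end{proof}

For example, let $f(z)=1/z-\lfloor1/z\rfloor$ with the Gauss measure $\mu$, and
let $v(z)=\lfloor1/z\rfloor$. Then $v_n(z)$ is the sum of the first $n$
continued fraction digits of $z$. Since $\mu(v>t)\sim(t\log2)^{-1}$, we can take
$\alpha=1$, $\ell=1$, $a_n=n$ and $b_n=n\mu(v1_{\{v\le n\}})$.
Corollary~\ref{cor-op} gives
\[
\mu(v_n=N)\ll\frac{1}{1+|N-b_n|}\quad\text{for all $n,N\ge1$.}
\]

\begin{thebibliography}{99}

\bibitem{AD}
J.~Aaronson and M.~Denker.
Local limit theorems for partial sums of stationary sequences generated by
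Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

\bibitem{Berger}
Q.~Berger.
Notes on random walks in the Cauchy domain of attraction.
\emph{Probab. Theory Related Fields} \textbf{175} (2019) 1--44.

\bibitem{BergerMulti}
Q.~Berger.
Strong renewal theorems and local large deviations for multivariate random
walks and renewals. \emph{Electron. J. Probab.} \textbf{24} (2019), no.~46,
1--47.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CD}
F.~Caravenna and R.~Doney.
Local large deviations and the strong renewal theorem.
\emph{Electron. J. Probab.} \textbf{24} (2019) 1--48.

\bibitem{Esseen}
C.-G. Esseen.
On the concentration function of a sum of independent random variables.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} (1968) 290--308.

\bibitem{MS}
M.~M. Meerschaert and H.-P. Scheffler.
\emph{Limit Distributions for Sums of Independent Random Vectors}. Wiley, 2001.

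\bibitem{MPTLorentz}
I.~Melbourne, F.~P\`ene and D.~Terhesiu.
Local large deviations for periodic infinite horizon Lorentz gases.
\emph{J. Anal. Math.} \textbf{152} (2024). arXiv:2108.13748.

\bibitem{MPT}
I.~Melbourne, F.~P\`ene and D.~Terhesiu.
Multivariate stable mixing local limit theorem for intermittent diffeomorphisms
and flows. Preprint, 2026. arXiv:2610.15720.

\bibitem{MT}
I.~Melbourne and D.~Terhesiu.
Analytic proof of multivariate stable local large deviations and application to
deterministic dynamical systems. \emph{Electron. J. Probab.} \textbf{27} (2022).
arXiv:2009.02514.

\bibitem{Nagaev}
S.~V. Nagaev.
Some limit theorems for stationary Markov chains.
\emph{Theory Probab. Appl.} \textbf{2} (1957) 378--406.

\bibitem{Rvaceva}
E.~L. Rva\v{c}eva.
On domains of attraction of multi-dimensional distributions.
\emph{Select. Transl. Math. Statist. and Probability} \textbf{2} (1962)
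183--205.

\bibitem{Stone}
C.~Stone.
A local limit theorem for nonlattice multi-dimensional distribution functions.
\emph{Ann. Math. Statist.} \textbf{36} (1965) 546--551.

\end{thebibliography}

\end{document}
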